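\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\rt}{\mathrm{r}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\exc}{\mathbf{e}}
\newcommand{\CRT}{\mathcal{T}_{\mathbf{e}}}

\title{A short proof of the phase transition for tree-rooted maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
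\maketitle

\begin{abstract}
Albenque, Fusy and Salvy showed that tree-rooted planar maps with a weight $u$ per
$2$-connected block have three regimes. They found the sizes of the largest blocks
in each regime, and proved convergence to the Brownian Continuum Random Tree at and
above the critical weight. We give a simpler proof of these theorems. Blocks are
counted with the chain rule and Parseval's identity, and the only metric information
needed about them is one moment of the diameter. We also correct a factor $2$ in the
limit law of the blocks of size of order $\sqrt n$.
\end{abstract}

\section{Introduction}

A \emph{planar map} is a finite connected multigraph drawn on the oriented sphere
without crossings, up to deformation. If maps are sampled with a weight $u$ for each
$2$-connected block, then small values of $u$ produce one giant block, and large values
produce many small blocks arranged in a tree. This transition was studied by
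Stufler~\cite{StuflerSurvey} and by Fleurat and Salvy~\cite{FS}. See~\cite{Stufler26} for
undecorated maps with size-dependent block weights, and~\cite{DG} for the link with
Liouville quantum duality.

A \emph{tree-rooted map} is a rooted map together with one of its spanning trees.
Mullin~\cite{Mullin} showed that each plane tree with $k$ edges is the spanning tree of
exactly $\binom{2n}{2k}\Cat_{n-k}$ tree-rooted maps with $n$ edges, and that the total
number of these maps is
\begin{equation}\label{eq:mullin}
m_n=\Cat_n\Cat_{n+1}\sim\frac4\pi\,16^n n^{-3}.
\end{equation}
Albenque, Fusy and Salvy~\cite{AFS} located the critical weight $u_C$ of this family and
proved two theorems about it. The first gives the sizes of the largest blocks for every
$u>0$. The second identifies the scaling limit for $u\ge u_C$ as the Brownian Continuum
Random Tree (CRT).

We reprove both (Theorems~\ref{thm:blocks} and~\ref{thm:crt}), along with the asymptotic
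enumeration in the three regimes. Two steps of~\cite{AFS} are specific to tree-rooted
maps, and we replace each by a shorter one.
\begin{itemize}
\item \emph{Counting blocks.} In~\cite{AFS} this takes a differential equation treated by
computer algebra, a singular inversion in a $\Delta$-domain, and a second decomposition,
into series-parallel networks, to exclude other dominant singularities. Here the series of
blocks is never continued beyond its disc of convergence. Inside the disc, its third
derivative is a simple pole plus a square-integrable function, and this is enough.
\item \emph{Bounding their diameter.} In~\cite{AFS} a stretched-exponential bound is
transferred from a uniform map to its \emph{largest} block, which requires a local estimate
for the size of that block. We also compare a block with a map containing it, but we take
the \emph{root} block. The transfer is then an inequality between two series, and it gives a
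third moment.
\end{itemize}
The probabilistic steps follow known methods, which are credited where they appear and
written out in full. No result of~\cite{AFS} is used. Besides Mullin's count and Tutte's
decomposition, we quote only classical facts: the expansion of a hypergeometric function
at $1$, the cycle lemma, the central and local limit theorems, Bernstein's inequality, a
height bound for plane trees, and the Aldous--Duquesne theorem. The singular expansions in
$\Delta$-domains obtained in~\cite{AFS} are not needed, and we do not reprove them. One
constant in Theorem~\ref{thm:blocks} differs from the one printed in~\cite{AFS}; see
Remark~\ref{rem:two}.

\section{Decomposition into blocks}\label{sec:decomp}

Maps are rooted at a corner, and the size $|\m|$ of a map is its number of edges. A map is
\emph{$2$-connected} if its edges cannot be split into two non-empty sets having exactly
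one vertex in common. In particular the vertex map, which has no edge, is $2$-connected.
The \emph{blocks} of $\m$ are its maximal $2$-connected submaps with at least one edge,
and $b(\m)$ is their number. We write $\mathcal M$ for the set of tree-rooted maps,
$\mathcal B$ for the $2$-connected ones, and $\tau(\m)$ for the spanning tree of
$\m\in\mathcal M$. Set
\[
M(z,u)=\sum_{\m\in\mathcal M}z^{|\m|}u^{b(\m)},\qquad M(z)=M(z,1),\qquad
B(y)=\sum_{\bl\in\mathcal B}y^{|\bl|}=\sum_{n\ge0}b_ny^n .
\]

By Tutte's decomposition~\cite{Tutte}, every map is obtained in exactly one way from a
$2$-connected map $\bl$, its \emph{root block}, by inserting an arbitrary map in each of the
$2|\bl|$ corners of $\bl$. Each inserted map meets the rest in a single vertex. So a set of
edges is a spanning tree if and only if it induces a spanning tree on $\bl$ and on each
inserted map. The decomposition therefore holds for tree-rooted maps, and
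\begin{equation}\label{eq:tutte}
M(z)=B\bigl(zM(z)^2\bigr).
\end{equation}

Iterating it, as in~\cite{AB}, gives a bijection between $\mathcal M$ and the finite plane
trees in which each node $v$ carries a \emph{decoration} $\bl_v\in\mathcal B$ and has
$2|\bl_v|$ children, one for each corner of $\bl_v$. This \emph{block tree} has $2|\m|+1$
nodes, and its internal nodes carry the blocks of $\m$.

Let $\rt(v)$ be the root vertex of $\bl_v$, seen as a vertex of $\m$. If $v$ is the child
attached to some corner, then $\rt(v)$ is the vertex of that corner. By construction, the
submap coded by $v$ and its descendants meets the rest of $\m$ only at $\rt(v)$. Moreover,
each non-root vertex of $\m$ is a non-root vertex of exactly one $\bl_v$.

\section{Asymptotic enumeration}

\subsection{The number of $2$-connected tree-rooted maps}

Let $\Omega=\mathbb C\setminus[1,\infty)$.

\begin{lemma}\label{lem:M}
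The function $s\mapsto M(s/16)$ is analytic on $\Omega$, and for $s\in\Omega$ near $1$,
\[
M(s/16)=8-\frac{64}{3\pi}-\Bigl(\frac{80}{3\pi}-8\Bigr)(1-s)
+(1-s)^2\bigl(P(s)+Q(s)\ln(1-s)\bigr),
\]
where $P$ and $Q$ are analytic at $1$ and $Q(1)=-2/\pi$.
\end{lemma}

\begin{proof}
Since $\Cat_n=4^n(\frac12)_n/(n+1)!$, formula~\eqref{eq:mullin} reads
$M(s/16)=\frac8s\bigl(1-{}_2F_1(-\frac12,\frac12;2;s)\bigr)$. Hypergeometric functions
are analytic on $\Omega$. When $c=a+b+2$, one has near $1$ \cite[15.3.11]{AS}
\[
{}_2F_1(a,b;c;s)=\frac{\Gamma(c)\,\bigl(1-ab(1-s)\bigr)}{\Gamma(a+2)\Gamma(b+2)}
+(1-s)^2\bigl(f_1(s)+f_2(s)\ln(1-s)\bigr),
\]
with $f_1,f_2$ analytic at $1$ and $f_2(1)=-\Gamma(c)/(2\Gamma(a)\Gamma(b))$. In our case
the first term is $\frac8{3\pi}+\frac2{3\pi}(1-s)$ and $f_2(1)=\frac1{4\pi}$.
\end{proof}

\begin{proposition}\label{prop:B}
Let $M_*=M(1/16)=8-\frac{64}{3\pi}$ and $\rho_B=M_*^2/16=\frac{4(3\pi-8)^2}{9\pi^2}$. Then
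\[
B(\rho_B)=M_*,\qquad \frac{\rho_BB'(\rho_B)}{B(\rho_B)}=\frac{10-3\pi}{12-3\pi},\qquad
b_n\sim\frac{4(3\pi-8)^3}{27\pi(4-\pi)^3}\,\rho_B^{-n}\,n^{-3}.
\]
\end{proposition}

\begin{proof}
Put $F(s)=M(s/16)/M_*$, $G(t)=B(\rho_Bt)/M_*$ and $H(s)=sF(s)^2$, so
that~\eqref{eq:tutte} becomes $F=G\circ H$. We have $F(1)=H(1)=1$, and Lemma~\ref{lem:M} gives
\[
F'(1)=\frac{10-3\pi}{3\pi-8},\qquad H'(1)=1+2F'(1)=\frac{12-3\pi}{3\pi-8}.
\]
All coefficients are nonnegative, so monotone convergence yields $G(1)=1$ and
\[
G'(1)=\frac{F'(1)}{H'(1)}=\frac{10-3\pi}{12-3\pi}=0.223\ldots<\frac14 .
\]
This proves the first two claims.

\smallskip\noindent\emph{Inverting $H$.}
For $|t|\le1$ we have $|G'(t)|<\frac14$, hence $|G(t)-1|<\frac12$, hence
$|2G'(t)/G(t)|<1$. So $g(t)=t/G(t)^2$ is continuous on the closed unit disc, and analytic
with bounded derivative inside it.

We claim that $g(t)\in\Omega$ unless $t=1$. On $[0,1]$, the function $g$ increases strictly
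from $0$ to $1$, since $g'=G^{-2}(1-2tG'/G)>0$. Now let $t=re^{i\theta}$ with $0<r\le1$ and
$0<|\theta|\le\pi$. Integrating $2G'/G$ along the arc from $r$ to $t$ gives
$|2\arg G(t)|<|\theta|$. So the argument $\theta-2\arg G(t)$ of $g(t)$ has absolute value in
$(0,2\pi)$, and $g(t)$ is not a positive real number. This proves the claim.

Near $0$ we have $g(H(s))=s$, so $g$ is the local inverse of $H$. By the claim and the
identity theorem, the relations $G(t)=F(g(t))$ and $t=H(g(t))$ hold for all $|t|<1$.

\smallskip\noindent\emph{Differentiating three times.}
Write $s=g(t)$. Then $1/H'(s)=g'(t)$ is bounded, and the chain rule gives
\begin{equation}\label{eq:chain}
G'''(t)=\left(\frac{F'''H'-F'H'''}{(H')^4}-\frac{3H''(F''H'-F'H'')}{(H')^5}\right)(s).
\end{equation}
When $t$ stays away from $1$, the point $s$ stays in a compact subset of $\Omega$, so
$G'''(t)$ is bounded. When $t\to1$ we have $s\to1$. Put $\ell=\ln(1/|1-s|)$ and
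$K=4/(\pi M_*)$. By Lemma~\ref{lem:M}, $F'$ and $H'$ are within $O(|1-s|\ell)$ of their
values at $1$, both $F''$ and $H''$ are $O(\ell)$, and
\[
F'''(s)=\frac K{1-s}+O(\ell),\qquad H'''(s)=\frac{2K}{1-s}+O(\ell).
\]
Moreover $H'(1)-2F'(1)=1$ and $1-t=1-H(s)=H'(1)(1-s)\bigl(1+O(|1-s|\ell)\bigr)$.
Hence~\eqref{eq:chain} becomes
\[
G'''(t)=\frac{K}{H'(1)^4(1-s)}+O(\ell^2)=\frac{K}{H'(1)^3(1-t)}+O(\ell^2).
\]

\smallskip\noindent\emph{Extracting coefficients.}
It follows that $R(t)=G'''(t)-KH'(1)^{-3}/(1-t)$ is $O(|1-t|^{-1/4})$ on the open unit disc.
Since $|1-re^{i\theta}|\ge|\sin\theta|$, the integrals
$\int_{-\pi}^{\pi}|R(re^{i\theta})|^2d\theta$ are bounded for $r<1$. By Parseval's
identity the coefficients of $R$ are square-summable, so they tend to $0$. This means that
$n(n-1)(n-2)\,b_n\rho_B^n\to M_*KH'(1)^{-3}=\frac4\pi H'(1)^{-3}$, which is the third claim.
\end{proof}

\begin{remark}
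The first step is the usual argument for starlike functions. The last one is a form of
Darboux's method~\cite[Section~VI.11]{FlSe}.
\end{remark}

\subsection{The critical weight}

For $u>0$ and $0<y\le\rho_B$, give each $\bl\in\mathcal B$ a probability proportional to
$u^{b(\bl)}y^{|\bl|}$. The mean of $2|\bl|$ is then $2uyB'(y)/(uB(y)+1-u)$. As the mean of
an exponential family, it is continuous and strictly increasing in $y$, and it tends to $0$
with $y$. By Proposition~\ref{prop:B}, its value at $y=\rho_B$ is
\[
E(u)=\frac{16(3\pi-8)(10-3\pi)}{3(4-\pi)}\cdot\frac{u}{(21\pi-64)u+3\pi}.
\]
This function of $u$ is increasing, and it equals $1$ at
\[
u_C=\frac{9\pi(4-\pi)}{420\pi-81\pi^2-512}\approx3.02 .
\]
For $u\le u_C$ let $y(u)=\rho_B$. For $u>u_C$ let $y(u)<\rho_B$ be the value of $y$ for which
the mean is $1$. Finally set $q(u)=uB(y(u))+1-u$, $\rho(u)=y(u)/q(u)^2$ and
\[
c(u)=\frac{4(3\pi-8)^3}{9(4-\pi)^3}\cdot\frac{u}{(21\pi-64)u+3\pi}.
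\]

\section{Random block-weighted tree-rooted maps}

Fix $u>0$. Let $\M_n$ be a random tree-rooted map of size $n$, chosen with probability
proportional to $u^{b(\m)}$. Its block tree $\T_n$ has $N=2n+1$ nodes. We first compare the
blocks of $\M_n$ with independent ones, then deduce their sizes, and finally treat distances.

\subsection{The model as a Bienaym\'e--Galton--Watson tree}

Let $\B,\B_1,\B_2,\dots$ be independent, with law
$\PP(\B=\bl)=u^{b(\bl)}y(u)^{|\bl|}/q(u)$ on $\mathcal B$. Write $J=|\B|$, $J_i=|\B_i|$,
$S_k=J_1+\dots+J_k$ and $p(j)=\PP(J=j)$. Then $2\,\EE J=\min(E(u),1)$, and
Proposition~\ref{prop:B} gives
\begin{equation}\label{eq:tail}
p(j)\sim c(u)\,j^{-3}\quad\text{if }u\le u_C,\qquad
p(j)=\Theta\bigl((y(u)/\rho_B)^j\,j^{-3}\bigr)\quad\text{if }u>u_C.
\end{equation}
Grow a decorated tree in depth-first order, using $\B_1,\B_2,\dots$ as the successive
decorations. It is a Bienaym\'e--Galton--Watson tree with offspring $2J$, so it is almost
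surely finite. Let $\M$ be the tree-rooted map that it codes. The next statement goes back
to~\cite{AB,FS,StuflerSurvey}.

\begin{proposition}\label{prop:GW}
Given $|\M|=n$, the map $\M$ has the law of $\M_n$. The decorations of $\T_n$, listed in
depth-first order and shifted cyclically by a uniform amount, have the law of
$(\B_1,\dots,\B_N)$ given $S_N=n$. Moreover
\begin{equation}\label{eq:size}
\PP(|\M|=n)=\frac{\rho(u)^n}{q(u)}\,[z^n]M(z,u)=\frac1N\,\PP(S_N=n).
\end{equation}
\end{proposition}

\begin{proof}
If $|\m|=n$, multiplying over the $N$ nodes gives
$\PP(\M=\m)=u^{b(\m)}y(u)^n/q(u)^{2n+1}$. The rest follows from the cycle lemma: among the
$N$ cyclic shifts of a list of $N$ nonnegative integers with sum $N-1$, exactly one is the
depth-first list of out-degrees of a plane tree.
\end{proof}

Let $a_n=\sqrt{c(u)\,n\ln n}$ if $u\le u_C$, and $a_n=\sqrt{2n\Var J}$ if $u>u_C$. In the
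first case $\EE[J^2;J\le x]\sim c(u)\ln x$ is slowly varying and
$2n\,\EE[J^2;J\le a_n]\sim a_n^2$. So in both cases the central limit
theorem~\cite[Section~XVII.5]{Feller} gives
\begin{equation}\label{eq:clt}
(S_{2n}-2n\,\EE J)/a_n\xrightarrow{(d)}\mathcal N(0,1).
\end{equation}
If $u\ge u_C$ then $\EE J=\frac12$. Since $p(0),p(1)>0$, Gnedenko's local limit
theorem~\cite[Theorem~4.2.1]{IL} then gives, for fixed $r\ge0$ and uniformly in $k\in\mathbb Z$,
\begin{equation}\label{eq:llt}
\sqrt{2\pi}\,a_n\,\PP(S_{N-r}=n-k)=e^{-k^2/(2a_n^2)}+o(1).
\end{equation}

The next lemma describes the effect of the conditioning. Part~(ii) is the classical
principle of a single big jump~\cite{AL,Janson,KortNG}, which we prove by the truncation of
Fuk and Nagaev~\cite{FN}.

\begin{lemma}\label{lem:cond}
\emph{(i)} Let $u\ge u_C$ and fix $r\geq1$. The law of $(\B_1,\dots,\B_r)$ given $S_N=n$ has density
$e^{-S_r^2/(2a_n^2)}+o(1)$ with respect to its unconditioned law, with a uniform error term.

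\emph{(ii)} Let $u<u_C$ and $\delta=1-E(u)$. Then $\PP(S_N=n)\sim Nc(u)(\delta n)^{-3}$.
Given $S_N=n$, delete the first maximal term of $(J_1,\dots,J_N)$. The law of the remaining
list is within $o(1)$, in total variation, of that of $2n$ independent copies of $J$.
\end{lemma}

\begin{proof}
(i) On $\{S_r=k\}$ the density is $\PP(S_{N-r}=n-k)/\PP(S_N=n)$. Apply~\eqref{eq:llt}.

(ii) Call a term \emph{big} if it exceeds $L=\delta n/6$, and split the event $\{S_N=n\}$
according to the number of big terms.

\emph{No big term.} Let $\theta=3\ln n/(\delta n)$, so that $e^{\theta L}=\sqrt n$. Since
$e^x\le1+x+x^2e^x$ for $x\ge0$,
\[
\EE[e^{\theta J};J\le L]\le1+\theta\,\EE J+\theta^2\sqrt n\,\EE[J^2;J\le L]
=1+\theta(\EE J+o(1)).
\]
By Markov's inequality, this case has probability at most
$e^{-\theta n+N\theta(\EE J+o(1))}=n^{-3+o(1)}$.

\emph{At least two big terms.} The probability is at most
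$N^2\,\PP(J>L)\max_{j>L}p(j)=O(n^{-3})$.

\emph{Exactly one big term.} Set
\[
Z_n=n^3\,p(n-S_{2n})\,\mathbf 1\{J_1,\dots,J_{2n}\le L<n-S_{2n}\}.
\]
This case has probability $Nn^{-3}\,\EE Z_n$. Conditionally on it, the other $2n$ terms have
density $Z_n/\EE Z_n$ with respect to independent ones. By~\eqref{eq:tail} and the law of
large numbers, $Z_n$ is uniformly bounded and tends to $c(u)\delta^{-3}$ in probability,
hence in $L^1$. So this case has probability of order $n^{-2}$ and dominates the other two,
and the density tends to $1$ in $L^1$.
\end{proof}

Inserting~\eqref{eq:llt} and Lemma~\ref{lem:cond}(ii) into~\eqref{eq:size} gives the
enumerative phase transition.

\begin{corollary}
As $n\to\infty$,
\[
[z^n]M(z,u)\sim q(u)\,\rho(u)^{-n}\times
\begin{cases}
c(u)\,(1-E(u))^{-3}\,n^{-3}&\text{if }u<u_C,\\
(8\pi c(u_C))^{-1/2}\,n^{-3/2}(\ln n)^{-1/2}&\text{if }u=u_C,\\
(16\pi\Var J)^{-1/2}\,n^{-3/2}&\text{if }u>u_C.
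\end{cases}
\]
\end{corollary}

\subsection{The sizes of the largest blocks}

Let $\LB_j(\m)$ be the size of the $j$-th largest block of $\m$, or $0$ if $j>b(\m)$.

\begin{theorem}\label{thm:blocks}
For $x>0$ let $\lambda(x)=c(u)/x^2$. The following holds as $n\to\infty$.
\begin{description}
\item[Subcritical case.] If $u<u_C$, then
\[
\frac{\LB_1(\M_n)-(1-E(u))n}{\sqrt{c(u)\,n\ln n}}\xrightarrow{(d)}\mathcal N(0,1),
\]
and for every $j\ge2$ and $x>0$,
\[
\PP\bigl(\LB_j(\M_n)\le x\sqrt n\bigr)\to e^{-\lambda(x)}\sum_{i=0}^{j-2}\frac{\lambda(x)^i}{i!}.
\]
In particular $\LB_j(\M_n)=\Theta_\PP(\sqrt n)$ for $j\ge2$.
\item[Critical case.] If $u=u_C$, then for every $j\ge1$ and $x>0$,
\[
\PP\bigl(\LB_j(\M_n)\le x\sqrt n\bigr)\to e^{-\lambda(x)}\sum_{i=0}^{j-1}\frac{\lambda(x)^i}{i!}.
\]
In particular $\LB_j(\M_n)=\Theta_\PP(\sqrt n)$ for $j\ge1$.
\item[Supercritical case.] If $u>u_C$, then for every $j\ge1$,
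\[
\LB_j(\M_n)=\frac{\ln n-3\ln\ln n}{\ln(\rho_B/y(u))}+O_\PP(1).
\]
\end{description}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:GW}, the block sizes are distributed as the nonzero terms of
$(J_1,\dots,J_N)$ given $S_N=n$. For $u\le u_C$, \eqref{eq:tail} gives
\begin{equation}\label{eq:lambda}
2n\,\PP(J>x\sqrt n)\sim2n\cdot\frac{c(u)}{2x^2n}=\lambda(x).
\end{equation}

Let $u<u_C$. By Lemma~\ref{lem:cond}(ii), we may replace the largest size by $n-S_{2n}$ and
the other sizes by the unconditioned variables $J_1,\dots,J_{2n}$. The first claim is
then~\eqref{eq:clt}. The number of $i\le2n$ with $J_i>x\sqrt n$ is binomial, and
by~\eqref{eq:lambda} it is asymptotically Poisson with mean $\lambda(x)$. This is the second claim.

For $u\ge u_C$ we use factorial moments, as is usual for random
allocations~\cite[Section~19]{Janson}. Let $x_n\to\infty$ with $x_n=o(a_n)$, and let $K_n$ be
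the number of blocks of size greater than $x_n$. Thus $\LB_j(\M_n)\le x_n$ if and only if
$K_n<j$. By~\eqref{eq:tail}, $\EE[J\mid J>x_n]=O(x_n)$. So for fixed $r$, given
$J_1,\dots,J_r>x_n$, the ratio $S_r/a_n$ tends to $0$ in probability.
Lemma~\ref{lem:cond}(i) now gives
\begin{equation}\label{eq:moments}
\EE[K_n(K_n-1)\cdots(K_n-r+1)]\sim N^r\,\PP(J_1,\dots,J_r>x_n\mid S_N=n)
\sim\bigl(N\,\PP(J>x_n)\bigr)^r.
\end{equation}

If $u=u_C$, take $x_n=x\sqrt n$. By~\eqref{eq:lambda} and~\eqref{eq:moments}, $K_n$ is
asymptotically Poisson with mean $\lambda(x)$.

If $u>u_C$, put $\omega=\rho_B/y(u)>1$ and take $x_n=(\ln n-3\ln\ln n)/\ln\omega+t$, with
$t\in\mathbb R$ fixed. By~\eqref{eq:tail} and~\eqref{eq:moments}, there is a constant $C$,
independent of $t$, such that $C^{-1}\omega^{-t}\le\EE K_n\le C\omega^{-t}$ for large $n$.
Also $\Var K_n=\EE K_n+o(1)$. Markov's inequality gives $\limsup_n\PP(K_n\ge j)\to0$ as
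$t\to+\infty$, and Chebyshev's gives $\limsup_n\PP(K_n<j)\to0$ as $t\to-\infty$.
\end{proof}

\begin{remark}\label{rem:two}
In~\cite{AFS} the theorem is stated with $\lambda(x)=c(u)/(2x^2)$, for the same $c(u)$. That
value would correspond to $n$ copies of $J$. The block tree has $2n+1$ nodes,
and~\eqref{eq:lambda} shows that the correct value is $c(u)/x^2$.
\end{remark}

\subsection{Convergence to the CRT for $u\ge u_C$}

Let $\exc$ be the standard Brownian excursion of duration $1$. The CRT $\CRT$ is the quotient
of $[0,1]$ by the pseudo-distance $d_\exc(s,t)=\exc_s+\exc_t-2\min_{[s\wedge t,s\vee t]}\exc$,
with the image of Lebesgue measure. A finite graph is given its graph distance and the
uniform measure on its vertices. Put $h_n=2n/a_n$, that is,
\[
\frac1{h_n}=\sqrt{\frac{\Var J}{2}}\cdot\frac1{\sqrt n}\quad\text{if }u>u_C,\qquad
\frac1{h_n}=\frac{\sqrt{c(u_C)}}2\cdot\sqrt{\frac{\ln n}{n}}\quad\text{if }u=u_C.
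\]

\begin{theorem}\label{thm:crt}
For every $u\ge u_C$ there are constants $\alpha_u,\beta_u\in(0,\infty)$ such that
\[
\frac1{h_n}\bigl(\M_n,\ \tau(\M_n),\ \T_n\bigr)\xrightarrow{(d)}
\bigl(\alpha_u\CRT,\ \beta_u\CRT,\ \CRT\bigr)
\]
for the Gromov--Hausdorff--Prokhorov topology, with the same $\CRT$ in the three coordinates.
\end{theorem}

We need two lemmas. Let $D(\m)$ be the diameter of $\tau(\m)$. It also bounds the diameter of $\m$.

\begin{lemma}\label{lem:diam}
We have $\EE[D(\B)^3]<\infty$.
\end{lemma}

\begin{proof}
The height of a uniform plane tree with $k\geq 1$ edges exceeds $x$ with probability at most
$C_1e^{-C_2x^2/k}$, for absolute constants $C_1,C_2>0$~\cite{ADJ}. So its third moment is
$O(k^{3/2})$. By Mullin's count, the spanning tree of a uniform tree-rooted map of size $n$
is uniform given its size $k\le n$. Hence $\sum_{|\m|=n}D(\m)^3=O(m_nn^{3/2})=O(16^nn^{-3/2})$.

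If $\m$ has root block $\bl$, then $D(\bl)\le D(\m)$. The sum of $16^{-|\m|}$ over all such
$\m$ is $16^{-|\bl|}M_*^{2|\bl|}=\rho_B^{|\bl|}$. Therefore
\begin{equation}\label{eq:transfer}
\sum_{\bl\in\mathcal B}\rho_B^{|\bl|}D(\bl)^3\le\sum_{\m\in\mathcal M}16^{-|\m|}D(\m)^3<\infty .
\end{equation}
Since $y(u)\le\rho_B$, we have $\PP(\B=\bl)=O(\rho_B^{|\bl|})$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $\eta_1,\eta_2,\dots$ be i.i.d.\ nonnegative variables with finite mean $\mu$, and let
$\varepsilon,A>0$. There is $\kappa>0$ such that, for all large $x$ and all $k\le Ax$,
\[
\PP\Bigl(\eta_1,\dots,\eta_k\le x^{5/6}\ \text{ and }\
|\eta_1+\dots+\eta_k-k\mu|>\varepsilon x\Bigr)\le e^{-\kappa x^{1/6}}.
\]
\end{lemma}

\begin{proof}
Let $L=x^{5/6}$. The variables $\min(\eta_i,L)$ have variance at most $L\mu$, and for large
$x$ their mean is within $\varepsilon/(2A)$ of $\mu$. By Bernstein's inequality, the sum of
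$k$ of them deviates from its mean by more than $t$ with probability at most
$2\exp\bigl(-t^2/(2kL\mu+2Lt/3)\bigr)$. Take $t=\varepsilon x/2$.
\end{proof}

We now compare distances in the map and in the block tree by a law of large numbers along
branches. This is the strategy of~\cite{PSW,StuflerSurvey,FS}, also adopted in~\cite{AFS}.
Moment conditions on decorations play a similar role in~\cite{AC}.

\begin{proof}[Proof of Theorem~\ref{thm:crt}]
Let $v_1,\dots,v_N$ be the nodes of $\T_n$ in depth-first order. Write $|v|$ for the depth of
$v$, and put $v(t)=v_{\lceil Nt\rceil}$ for $t\in(0,1]$. By the theorem of Aldous and
Duquesne, the contour function $C_n$ of $\T_n$ satisfies
\begin{equation}\label{eq:contour}
\bigl(h_n^{-1}C_n(4nt)\bigr)_{0\le t\le1}\xrightarrow{(d)}\exc
\end{equation}
for the uniform norm. (Appendix~\ref{app} states that theorem and checks that even
out-degrees are no obstacle.) So $\T_n$ has height $O_\PP(h_n)$. Since the contour first
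visits $v_i$ at time $2(i-1)-|v_i|$, we get, again for the uniform norm,
\begin{equation}\label{eq:tree}
\bigl(h_n^{-1}d_{\T_n}(v(s),v(t))\bigr)_{s,t}\xrightarrow{(d)}d_\exc .
\end{equation}

We make two further observations. First, $\PP(|\M|=n)\ge n^{-2}$ for large $n$,
by~\eqref{eq:size} and~\eqref{eq:llt}. So an event of probability $o(n^{-2})$ for $\M$ has
probability $o(1)$ for $\M_n$. Second, with probability tending to $1$,
\begin{equation}\label{eq:small}
D_n:=\max_{v\in\T_n}D(\bl_v)\le h_n^{5/6}\qquad\text{and}\qquad\LB_1(\M_n)\le n^{5/6}.
\end{equation}
The second bound follows from Theorem~\ref{thm:blocks}. By Proposition~\ref{prop:GW},
Lemma~\ref{lem:cond}(i) with $r=1$ and Lemma~\ref{lem:diam}, the first one fails with
probability at most $2N\,\PP(D(\B)>h_n^{5/6})=O(nh_n^{-5/2})=o(1)$.

\smallskip\noindent\emph{Distances.}
Let $d$ be either the graph distance or the distance in the spanning tree. Give a node $v$
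with parent $v^-$ the \emph{length} $d(\rt(v^-),\rt(v))$. A geodesic between two vertices of a
block stays in that block, so this length is a distance in $\bl_{v^-}$ and is at most
$D(\bl_{v^-})$. Let $W(v)$ be the sum of the lengths of $v$ and of its ancestors, the root
having length $0$.

Since $\B$ has $2\,\EE J=1$ corner on average, the formula
\[
\EE f(\eta)=\EE\sum_{c\text{ corner of }\B}f\bigl(d(\text{root vertex of }\B,\ \text{vertex of }c)\bigr)
\]
defines the law of a random variable $\eta$. Its mean $\mu$ is positive. It is finite,
because $\mu\le2\,\EE[JD(\B)]\le2\,\EE[J^{3/2}]^{2/3}\,\EE[D(\B)^3]^{1/3}$. We define
$\alpha_u$ and $\beta_u$ as the values of $\mu$ for the two choices of $d$.

Consider the unconditioned map $\M$. By the branching property and induction on $k$, the
expected number of nodes at depth $k$ whose $k$ ancestral lengths lie in a given subset of
$\mathbb R^k$ equals the probability that $k$ independent copies of $\eta$ lie in it. Fix
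$\varepsilon,A>0$. Call $v$ \emph{bad} if $|v|\le Ah_n$, all its ancestral lengths are at
most $h_n^{5/6}$, and $\bigl|W(v)-\mu|v|\bigr|>\varepsilon h_n$. By Lemma~\ref{lem:conc}, the
expected number of bad nodes is at most $Ah_n\exp(-\kappa h_n^{1/6})=o(n^{-2})$. So $\T_n$
has no bad node with probability tending to $1$. By~\eqref{eq:small} and the bound on the height,
\[
\max_{v\in\T_n}\bigl|W(v)-\mu|v|\bigr|=o_\PP(h_n).
\]

Let $v$ and $v'$ have last common ancestor $a$. Every path from $\rt(v)$ to $\rt(v')$ goes
through $\rt(w)$ for each node $w\ne a$ between $v$ and $v'$, in order. Hence
$d(\rt(v),\rt(v'))$ differs from $W(v)+W(v')-2W(a)$ only through the crossing of $\bl_a$, and
so by at most $2D_n$. Therefore
\begin{equation}\label{eq:dist}
\max_{v,v'\in\T_n}\bigl|d(\rt(v),\rt(v'))-\mu\,d_{\T_n}(v,v')\bigr|=o_\PP(h_n).
\end{equation}

\smallskip\noindent\emph{Measures.}
Let $X(\bl)\le|\bl|$ be the number of non-root vertices of $\bl$, so that
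$0<\EE X(\B)<\infty$. The decorations of $\M$ in depth-first order form an initial segment of
$(\B_i)_{i\ge1}$. Apply Lemma~\ref{lem:conc} to the variables $X(\B_i)$ with $x=n$, and sum
over $k\le N$. With the two observations above, this gives
\[
\max_{k\le N}\bigl|X(\bl_{v_1})+\dots+X(\bl_{v_k})-k\,\EE X(\B)\bigr|=o_\PP(n).
\]
List the $V_n$ vertices of $\M_n$ as follows: the root vertex, then the non-root vertices of
$\bl_{v_1}$, then those of $\bl_{v_2}$, and so on. Let $x(t)$ be the vertex of rank
$\lceil V_nt\rceil$. By the last display, $x(t)$ belongs to $\bl_{v_{i(t)}}$ for an index
$i(t)=Nt+o_\PP(n)$, uniformly in $t$. Then $d(x(t),\rt(v_{i(t)}))\le D_n$. Also
$d_{\T_n}(v_{i(t)},v(t))=o_\PP(h_n)$ uniformly in $t$, by~\eqref{eq:tree} and the continuity
of $\exc$. So~\eqref{eq:dist} gives
\begin{equation}\label{eq:final}
\sup_{s,t\in(0,1]}\bigl|d(x(s),x(t))-\mu\,d_{\T_n}(v(s),v(t))\bigr|=o_\PP(h_n).
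\end{equation}

The functions $t\mapsto x(t)$ and $t\mapsto v(t)$ are onto, and they send Lebesgue measure to
the uniform measures. When a correspondence between two spaces supports a coupling of their
measures, their Gromov--Hausdorff--Prokhorov distance is at most half its
distortion~\cite[Section~6]{Miermont}. Thus~\eqref{eq:tree} gives $h_n^{-1}\T_n\to\CRT$ in
distribution. By~\eqref{eq:final}, the spaces $h_n^{-1}\M_n$ and $h_n^{-1}\tau(\M_n)$ are at
distance $o_\PP(1)$ from $\alpha_uh_n^{-1}\T_n$ and $\beta_uh_n^{-1}\T_n$ respectively. The
joint convergence follows.
\end{proof}

\begin{remark}
The theorem also holds if the vertices of $\M_n$ are weighted by their degrees. Indeed this
measure is the image of Lebesgue measure under $t\mapsto\rt(v_{1+\lceil2nt\rceil})$, which can
replace $x(t)$ in~\eqref{eq:final}.
\end{remark}

\section{Perspectives}

The proof of Proposition~\ref{prop:B} uses no property of blocks other
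than~\eqref{eq:tutte}. It may therefore adapt to other decorated families for which only the
series of all maps is known. Its one numerical input is $G'(1)<\frac14$, which serves to keep
$g$ in the slit plane. That inequality is not automatic: for undecorated maps
$G'(1)=\frac13$, and the image of $g$ would have to be located more carefully.

Inequality~\eqref{eq:transfer} holds with $D^3$ replaced by any nonnegative parameter that
does not increase when a map is replaced by its root block. It could supply the moment bounds
needed in other block-weighted models, where distances are often better understood in maps
than in blocks.

\appendix
\section{The Aldous--Duquesne theorem with even out-degrees}\label{app}

The theorem reads as follows~\cite{Aldous,Duquesne,KortD}. Let $\xi_1,\xi_2,\dots$ be i.i.d.\
with an aperiodic offspring law of mean $1$, and suppose that
$(\xi_1+\dots+\xi_k-k)/A_k\to\mathcal N(0,1)$ in distribution. Take the
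Bienaym\'e--Galton--Watson tree conditioned to have $k$ nodes. Then its contour function,
reparametrised by $[0,1]$ and multiplied by $A_k/(2k)$, converges in distribution to $\exc$
for the uniform norm.

Aperiodicity is known to be inessential~\cite{KortD}, and~\eqref{eq:contour} is the same
statement for the offspring $2J$. For completeness, we deduce it from the aperiodic case.

In the block tree of $\M$, merge the children of each node two by two, from left to right.
The root of the merged tree carries $J$ independent subtrees, with $|\M|$ nodes in total.
Their offspring law is that of $J_1+J_2$, which is aperiodic. By~\eqref{eq:clt}, the theorem
applies to it with $A_k=a_k$, that is, with the factor $h_k^{-1}$.

By the cycle lemma, such a subtree has $k$ nodes with probability $f_k=\PP(S_{2k}=k-1)/k$. Let
\[
w_r=\sum_{j\ge1}j\,p(j)\,\PP(j-1\text{ independent subtrees have }r\text{ nodes in total}).
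\]
Fix $r\ge0$ and let $n>2r$. Given $|\M|=n$, one of the subtrees has $n-r$ nodes with
probability $w_rf_{n-r}/\PP(|\M|=n)$. By~\eqref{eq:size} and~\eqref{eq:llt} this tends to
$2w_r$, and $\sum_r2w_r=2\,\EE J=1$. So the largest subtree has $n-O_\PP(1)$ nodes. Given that
it has $n-r$ nodes, it is a tree conditioned on that size. Hence the contour function
$C_n^\circ$ of the merged tree satisfies $(h_n^{-1}C_n^\circ(2nt))_t\to\exc$ in distribution.

Finally, $C_n$ is obtained from $C_n^\circ$ by inserting a down step and an up step for each
non-root node, between its first and last visits. After $k$ steps of $C_n^\circ$, exactly
$(k+C_n^\circ(k))/2$ such nodes have been entered and $(k-C_n^\circ(k))/2$ have been left for
good. So time $k$ for $C_n^\circ$ corresponds to time $2k+O(1+\max C_n^\circ)=2k+o_\PP(n)$ for
$C_n$. This proves~\eqref{eq:contour}.

\end{document}
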